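\documentclass[english,a4paper]{amsart}

\usepackage{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\sC{{\mathcal C}}
\newcommand\sL{{\mathcal L}}
\newcommand\sM{{\mathcal M}}
\newcommand\sN{{\mathcal N}}
\newcommand\sO{{\mathcal O}}
\newcommand\sP{{\mathcal P}}
\newcommand\sT{{\mathcal T}}
\newcommand\bC{{\mathbb C}}
\newcommand\bD{{\mathbb D}}
\newcommand\bP{{\mathbb P}}
\newcommand\ev{\operatorname{ev}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Aut{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\title[Contact Manifolds in Class $\sC$]{Contact Manifolds in Class $\sC$\\ and Projectivised Tangent Bundles}
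\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A compact contact fivefold in Fujiki's class $\sC$ is either rationally connected or biholomorphic to a projectivised tangent bundle. The same holds in every dimension under a boundedness condition on curves. For rationally connected Moishezon manifolds the expected classification fails, already in dimension three.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a connected complex manifold of dimension $2n+1\geq 3$. A \emph{contact structure} on $X$ is an exact sequence of vector bundles
\begin{equation}
0 \to F \to T_X \overset{\theta}{\to} L \to 0 \tag{$\star$}
\end{equation}
in which $L$ has rank one and the Lie bracket defines a non-degenerate pairing $\bigwedge^2F\to L$. It forces $-K_X=(n+1)L$. The classical compact examples come in two series:
\begin{itemize}
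\item the adjoint varieties of the simple Lie algebras, which are homogeneous Fano manifolds, see \cite{Bea98};
\item the projectivised tangent bundles $\bP(T_Y)$ of compact manifolds $Y$.
\end{itemize}
One would like to know under which assumptions this list is complete.

A projective contact manifold is Fano or of the form $\bP(T_Y)$ by \cite{KPSW00} and \cite{Dem02}, and the Fano case is settled in the recent preprints \cite{OAI26} and \cite{HLW26}. Liu \cite{Liu26} proved that a non-projective compact K\"ahler contact manifold is of the form $\bP(T_Y)$. Much less is known for manifolds in \emph{class $\sC$}, those bimeromorphic to a compact K\"ahler manifold. Frantzen and Peternell \cite{FP11} showed that a contact \emph{threefold} in class $\sC$ is of the form $\bP(T_Y)$ unless it is rationally connected, and they left the rationally connected case open. Buczy\'nski and Peternell \cite{BP12} dealt with $b_2(X)=1$, where only $\bP_3$ occurs.

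Here we extend the theorem of Frantzen and Peternell to higher dimensions (Theorem \ref{main}).

\begin{theoremA}
Let $X$ be a compact contact manifold in class $\sC$ which is not rationally connected. Suppose that $\dim X\leq 5$, or that the connected components of the cycle space of curves in $X$ are compact. Then $X$ is isomorphic, as a contact manifold, to $\bP(T_Y)$ for a compact manifold $Y$ in class $\sC$.
\end{theoremA}

In dimension five this is a complete classification, since every threefold $Y$ in class $\sC$ which is not rationally connected occurs. In contrast to dimension three, $X$ need not be K\"ahler. The second alternative covers all K\"ahler manifolds, so we also recover Liu's theorem, without using the cone theorem. Both alternatives are special cases of one condition, Definition \ref{bounded}.

We also show that the classification does not extend to the case left open in \cite{FP11} (Theorem \ref{examples}).

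\begin{theoremB}
For all $n\geq1$ and $b\geq4$ there is a smooth complete rational contact variety of dimension $2n+1$ with $b_2=b$ which is neither K\"ahler nor a $\bP_n$-bundle.
\end{theoremB}

A rationally connected contact manifold in class $\sC$ of dimension at most five is nevertheless of the form $\bP(T_Y)$ as soon as it has a holomorphic fibration with uniruled fibres (Theorem \ref{fibred}).

As in \cite{FP11} and \cite{Liu26}, we construct a covering family of Legendrian projective spaces and prove that its graph is isomorphic to $X$. The vector fields attached to the rational quotient are those of \cite{KPSW00} and \cite{Liu26}. The K\"ahler proof starts from an unsplit family of rational curves, which comes from an extremal ray. This is not available in class $\sC$, where effective curves can be homologous to zero. We work instead with curves which are minimal only inside one component of a degenerate Legendrian cycle. The symplectic form forces them to deform through all nearby points, and a Hamiltonian flow then connects them to the lines of the nearby projective spaces.

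We do not know whether Theorem A holds in dimension at least seven without an additional assumption. The assumption enters only through the existence of minimal rational curves (Lemma \ref{minimal}), which can fail on non-projective varieties \cite[Example 1]{FH09}.

\section{Uniruledness and Legendrian subvarieties}
From now on $X$ is a compact contact manifold in class $\sC$ of dimension $2n+1$. The cycle spaces and Douady spaces of $X$ have countably many irreducible components, and these are compact \cite{Fuj82}. As in the projective case \cite[II.3]{Kol96}, every rational curve through a very general point of $X$ is therefore \emph{free}, i.e., $T_X$ is nef on it. A free curve has positive $L$-degree.

\begin{fact}\label{uniruled}
The manifold $X$ is uniruled.
\end{fact}

Indeed, the canonical bundle of a K\"ahler model of $X$ is not pseudo-effective by \cite{Dem02}, see \cite[Theorem 2.2 and Remark 2.4]{FP11}. By Ou's theorem \cite{Ou25}, a compact K\"ahler manifold with this property is uniruled.

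\begin{notation}
Let $M$ be the complement of the zero section in $L^{-1}\subset\Omega^1_X$. The canonical 2-form of the cotangent bundle restricts to a symplectic form $\omega$ on $M$. It has weight one for the action of $\bC^*$, whose generator we call $e$. The bundle $E=T_M/\bC^*$ on $X$ is an extension of $T_X$ by $\sO_X$, and $\omega$ gives $E\simeq E^*\otimes L$. The preimage in $M$ of $S\subset X$ is written $S^\bullet$. Subvarieties are closed and irreducible. A subvariety $\Lambda$ is \emph{Legendrian} if it has dimension $n$ and is tangent to $F$; equivalently, $\Lambda^\bullet$ is Lagrangian.

For $d\geq1$ let $\sM_d$ be the space of holomorphic maps $f:\bC^2\setminus 0\to M$ which are homogeneous of degree $d$. Such an $f$ induces a map $\bar f:\bP_1\to X$ of $L$-degree $d$, and $\sM_d$ is a $\bC^*$-bundle over the corresponding part of $\Hom(\bP_1,X)$. We use coordinates $(z_0,z_1)$ on $\bC^2$ and write $\ev_z(f)=f(z)=f(1,z)$. Jets are always taken at $z=0$. A rational curve of $L$-degree one is called a \emph{line}.
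\end{notation}

The usual deformation estimate \cite[II.1]{Kol96} gives, at every point,
\begin{equation}\label{dim}
\dim \sM_d\geq (n+1)d+\dim X+1=(n+1)(d+2).
\end{equation}
If $u,v\in H^0(\bar f^*E)$ are tangent vectors to $\sM_d$ at $f$, then $\omega(u,v)$ is a section of $\bar f^*L$. In other words,
\begin{equation}\label{poly}
\omega(u(z),v(z))\ \text{ is a polynomial in $z$ of degree at most $d$.}
\end{equation}
The first lemma restates known properties of lines, cf.\ \cite{KPSW00} and \cite{Keb01}.

\begin{lemma}\label{lines}
Let $f\in\sM_1$ be a free line.
\begin{enumerate}
\item We have $\bar f^*E\simeq\sO(1)^{n+1}\oplus\sO^{n+1}$, and the positive part $E_f^+$ is Lagrangian. Every non-zero section of $\bar f^*E(-1)$ has values in $E^+_f(-1)$ and vanishes nowhere. The map $\bar f$ is an immersion.
\item Near $f$ the space $\sM_1$ is smooth, $\ev_0$ is a submersion, and $g\mapsto g'(0)\in T_M$ is an embedding. It maps the tangent space of the fibre of $\ev_0$ at $f$ onto $E_f^+(0)$.
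\end{enumerate}
Moreover, the union of all lines through any given point of $X$ contains no subvariety of dimension greater than $n$.
\end{lemma}
\begin{proof}
The bundle $\bar f^*E$ is nef and isomorphic to $\bar f^*E^*(1)$. This gives the splitting type, and $\omega$ vanishes on $E_f^+$ for degree reasons. The partial derivatives $\partial_0f,\partial_1f$ are independent sections of $\bar f^*E(-1)$. They are therefore independent at each point, so $\bar f$ is an immersion. Part (2) follows from $H^1(\bar f^*E(-1))=H^0(\bar f^*E(-2))=0$.

For the last claim consider all $g\in\sM_1$ with $g(0)$ fixed. On this space the polynomial \eqref{poly} has a double zero, so it vanishes. Hence $\ev_1$ has rank at most $n+1$ there. Its image contains the cones over all lines through the given point, apart from the fibre over that point.
\end{proof}

The next two lemmata also rest on \eqref{poly}. They apply to curves which are not free, and to singular Legendrian subvarieties.

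\begin{lemma}\label{tangent}
Let $\Lambda\subset X$ be Legendrian. For all smooth points $x$ outside a meagre subset of $\Lambda$ the following holds. If $f\in\sM_d$ maps into $\Lambda^\bullet$ and $\bar f(0)=x$, then every $g\in\sM_d$ near $f$ whose $d$-jet is the jet of a curve in $\Lambda^\bullet$ maps into $\Lambda^\bullet$.
\end{lemma}
\begin{proof}
Let $\sN\subset\sM_d$ be the locally closed analytic set of maps whose $d$-jet is a jet of the smooth locus of $\Lambda^\bullet$. Let $\sN_\Lambda\subset\sN$ be the set of those which map into $\Lambda^\bullet$. There are countably many irreducible components $N$ of $\sN$, each invariant under $\bC^*$. So it suffices to prove that $N\subset\sN_\Lambda$ whenever $\ev_0(N\cap\sN_\Lambda)$ is not meagre in $\Lambda^\bullet$.

In that case $\ev_0$ has rank $n+1$ at some smooth point of $N\cap\sN_\Lambda$, and so has $\ev_z$ for small $z$. Thus $\ev_z(N)$ contains a non-empty open subset of $\Lambda^\bullet$. Since $\Lambda^\bullet$ is Lagrangian, the polynomial \eqref{poly} is divisible by $z^{d+1}$ for $u,v$ tangent to $N$, and therefore vanishes. So $\ev_z|_N$ has rank at most $n+1$, and all its fibres have codimension at most $n+1$ in $N$. It follows that $N\cap\ev_z^{-1}(\Lambda^\bullet)$ has the dimension of $N$ and equals $N$. As this holds for all small $z$, we get $N\subset\sN_\Lambda$.
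\end{proof}

\begin{lemma}\label{open}
Suppose that $f\in\sM_d$ is isolated among the maps with the same $d$-jet. Then $\ev_0:\sM_d\to M$ is open at $f$.
\end{lemma}
\begin{proof}
Choose Darboux coordinates centred at $m=f(0)$. The $d$-jets $\sum_{i=1}^da_iz^i$ at $m$ form a vector space of dimension $2d(n+1)$, which carries the symplectic form
\[
\Omega(a,b)=\sum_{i+j=d+1}\omega(a_i,b_j).
\]
For $u,v$ tangent to $\ev_0^{-1}(m)$, the value of $\Omega$ on their jets is the coefficient of $z^{d+1}$ in \eqref{poly}, which is zero. The jet map has discrete fibres near $f$. Hence $\ev_0^{-1}(m)$ has dimension at most $d(n+1)$ at $f$. By \eqref{dim}, cutting $\sM_d$ with $d(n+1)$ suitable equations gives a germ at $f$ of dimension at least $\dim M$ on which $\ev_0$ is finite. This germ maps onto a neighbourhood of $m$.
\end{proof}

We now turn to the existence of minimal rational curves.

\begin{definition}\label{bounded}
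We say that $X$ has \emph{bounded Legendrian curves} if, for every Moishezon Legendrian subvariety $\Lambda\subset X$, the cycle space of curves on the normalisation $\tilde\Lambda$ has compact connected components.
\end{definition}

\begin{lemma}\label{cases}
If $\dim X\leq5$, or if the cycle space of curves in $X$ has compact connected components, then $X$ has bounded Legendrian curves.
\end{lemma}
\begin{proof}
The second case holds because push-forward of cycles under a finite map is proper, and the case $n=1$ is trivial. For $n=2$ let $\sigma:\hat\Lambda\to\tilde\Lambda$ be a desingularisation and $A$ an ample divisor on $\hat\Lambda$. Denote by $\sigma^*C$ Mumford's pull-back of a curve $C$. The number $\sigma^*C\cdot A$ depends only on the homology class of $C$, by \cite[Lemma 3.4]{FP11} and its proof. For effective $C$ it bounds the degree of the strict transform from above. So the cycles in one connected component are images of cycles of bounded degree on the projective surface $\hat\Lambda$.
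\end{proof}

\begin{lemma}\label{minimal}
Assume that $X$ has bounded Legendrian curves, and let $\Lambda$ be a uniruled Moishezon Legendrian subvariety. For all smooth points $x$ outside a meagre subset of $\Lambda$ there is a map $\bar f:\bP_1\to\Lambda$, with $\bar f(0)=x$ and immersive at $0$, with the following properties.
\begin{enumerate}
\item The connected component of $\Hom(\bP_1,\Lambda;0\mapsto x)$ containing $\bar f$ has compact quotient $H$ by $\Aut(\bP_1,0)$.
\item If $d=\deg\bar f^*L\geq1$, then every lift $f\in\sM_d$ is isolated among the maps into $\Lambda^\bullet$ with the same $1$-jet.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\hat\Lambda\to\Lambda$ be a projective desingularisation. Take $x$ such that this map is an isomorphism over $x$ and all rational curves in $\hat\Lambda$ through $x$ are free. For a curve $C\subset\tilde\Lambda$ let $\nu(C)$ be the largest number of components, counted with multiplicities, of a cycle in the same connected component of the cycle space. This number is finite by compactness. Choose a rational curve $C$ through $x$ with $\nu(C)$ minimal, and let $\bar f$ be given by its normalisation.

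Consider a sequence in the connected component of $\bar f$. After passing to a subsequence, the associated cycles on $\tilde\Lambda$ converge to a cycle $C'+R$, where $C'$ is a rational curve through $x$ and $R\geq0$. If $R\neq0$, then $\nu(C')<\nu(C)$, which is impossible. So the limit is irreducible and reduced, and a subsequence of the pointed maps converges after reparametrisation. This proves (1).

Now replace $\bar f$ by a general member of an irreducible component of this family. The nearby members then lift to a holomorphic family of maps to $\hat\Lambda$. By (1) and bend-and-break they cannot move with two points fixed. As in \cite[IV.2.9]{Kol96}, the pull-back of $T_{\hat\Lambda}$ is therefore of the form $\sO(2)\oplus\sO(1)^a\oplus\sO^{n-1-a}$. So $\bar f$ is immersive at $0$, and the only nearby maps with the same $1$-jet are $\bar f(z/(1+bz))$. Their lifts are the maps $c\cdot f(z_0+bz_1,z_1)$. Comparing values at $0$ gives $c=1$. The derivative at $0$ is then $f'(0)+bd\,e$, which gives $b=0$.
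\end{proof}

\section{Hamiltonian flows}\label{flows}
In this section and the next, $X$ has bounded Legendrian curves, and $r:X\dashrightarrow Q$ is a fibration with $\dim Q>0$ of one of the following two kinds.
\begin{itemize}
\item[(I)] The map $r$ is the rational quotient of $X$.
\item[(II)] The manifold $X$ is Moishezon and $r$ is holomorphic with uniruled general fibre.
\end{itemize}
In case (I) we use the following results of Campana \cite{Cam81}, \cite{Cam04}. The map $r$ is almost holomorphic, its general fibre is rationally connected and hence Moishezon, and a rational curve which meets a very general fibre is contained in it. The fibres have positive dimension by Fact \ref{uniruled}.

In both cases $r$ restricts to a proper submersion $X^0\to Q^0$ of Zariski open sets. We fix a set $X'\subset X^0$, the complement of countably many proper analytic subsets of $X$, with the following property. For $x\in X'$ the fibre through $x$ is Moishezon and uniruled, and all rational curves through $x$ are free and, in case (I), contained in that fibre.

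Let $t$ be a holomorphic function without critical points on a ball $\Delta\subset Q^0$. We call the vector field $\xi$ on $r^{-1}(\Delta)^\bullet$ defined by $\omega(\xi,\cdot)=dt$ a \emph{Hamiltonian field}. It has no zeros and has weight $-1$, so it is a section of $E\otimes L^{-1}$. Its image $\bar\xi$ in $T_X\otimes L^{-1}$ is not identically zero, because $F$ is not integrable.

\begin{lemma}\label{ham}
Let $\xi$ be a Hamiltonian field. Over $\Delta$ the following holds.
\begin{enumerate}
\item The field $\bar\xi$ is tangent to the fibres of $r$ and to every Legendrian subvariety of a fibre.
\item If a free line in a fibre is tangent to $\bar\xi$ at one point where $\bar\xi\neq0$, then it is an integral curve of $\bar\xi$.
\item There is a line $\gamma\in\sM_1$ with $\bar\gamma(0)\in X'$ and $\partial_1\gamma=\xi\circ\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a function $t'$ on $\Delta$, the derivative $\xi(t')$ is a section of $L^{-1}$. It vanishes, since very general fibres are covered by curves of positive $L$-degree. If $t$ is constant on a Lagrangian subvariety, then $\xi$ is tangent to it.

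(2) Parametrise the line by $f\in\sM_1$ with $f'(0)=\xi(f(0))$. The section $\partial_1f-\xi\circ f$ of $\bar f^*E(-1)$ has a zero, so it vanishes by Lemma \ref{lines}.

(3) We use the theorem of Bogomolov and McQuillan in the form of \cite[Theorem 1]{KST07}: if a foliation on a projective manifold is regular and ample along a complete curve, then the leaf through a general point of the curve is algebraic, with rationally connected closure. Take a fibre $G$ which meets $X'$ and on which $\bar\xi\not\equiv0$. The foliation of $G$ defined by $\bar\xi:L\to T_G$ is regular outside codimension two, and a projective modification of $G$ is an isomorphism outside codimension two. A general free rational curve in $G$ avoids both sets, and the foliation has positive degree on it. So some leaf which meets $X'$, and on which $\bar\xi\not\equiv0$, has a rational curve as its closure.

This curve has $L$-degree $d\geq1$. Let $\gamma\in\sM_d$ lift its normalisation. Vector fields lift to normalisations and to \'etale covers, so $\xi$ lifts to a vector field without zeros on $\bC^2\setminus0$. Its coefficients are homogeneous of degree $1-d$. Hence $d=1$ and the lift is constant. It remains to choose suitable linear coordinates.
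\end{proof}

Let $\sL$ be the space of pointed lines, i.e., the quotient of the space of maps $\bP_1\to X$ of $L$-degree one by $\Aut(\bP_1,0)$. A sequence in $\sL$ \emph{tends to} a compact subset $H$ if it eventually lies in each neighbourhood of $H$. The proof of Theorem A depends on the following result.

\begin{proposition}\label{key}
Let $\Lambda$ be a uniruled Moishezon Legendrian subvariety, contained in a fibre of $r$ in case (II). Let $x\in\Lambda$ be as in Lemmata \ref{tangent} and \ref{minimal}, take $\bar f$ and $H$ from Lemma \ref{minimal}, and assume $d=\deg\bar f^*L\geq1$. Let $x_k\in X'$ converge to $x$. Let $\xi_k$ be Hamiltonian fields with $\bar\xi_k(x_k)\neq0$, such that the directions of $\bar\xi_k(x_k)$ converge to a direction in $T_{\Lambda,x}$.
\begin{enumerate}
\item We have $d=1$, so that $H\subset\sL$.
\item Let $A_k\subset\sL$ be connected sets of lines with marked point $x_k$, whose tangent directions at $x_k$ approach $T_{\Lambda,x}$ uniformly. If one sequence $l_k\in A_k$ tends to $H$, then all such sequences do.
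\item For large $k$ the integral curve of $\bar\xi_k$ through $x_k$ is a line $\gamma_k$, and the $\gamma_k$, marked at $x_k$, tend to $H$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a lift $f\in\sM_d$, and points $m_k\in M$ over $x_k$ which converge to $m=f(0)$. By Lemma \ref{tangent} and Lemma \ref{minimal}(2), the map $f$ is isolated among all maps with the same $d$-jet. Lemma \ref{open} gives $f_k\to f$ with $f_k(0)=m_k$. For large $k$ the curve $\bar f_k$ lies in the fibre $G_k$ of $r$ through $x_k$. In case (I) this holds because $x_k\in X'$. In case (II) it holds because $r\circ\bar f_k$ is close to the constant map $r\circ\bar f$.

On the closed subset of $\sM_d$ formed by the maps into $G_k^\bullet$, the formula
\[
(\Phi^k_\lambda g)(z_0,z_1)=\exp(\lambda z_1^d\,\xi_k)\big(g(z_0,z_1)\big)
\]
defines a local flow. In local coordinates near $m$ it adds $\lambda z^d\xi_k(m_k)$ to the $d$-jet of $f_k$. We consider the orbit of $f_k$ for real $\lambda\geq0$. We are free to multiply each $\xi_k$ by a non-zero constant.

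(1) Suppose $d\geq2$. After rescaling and passing to a subsequence, $\xi_k(m_k)$ converges to a non-zero vector $w$ tangent to $\Lambda^\bullet$. Let $K$ be a small compact neighbourhood of $f$. The $d$-jets are bounded on $K$, so the orbit of $f_k$ reaches $\partial K$, at a time bounded independently of $k$. In the limit we obtain $g\in\partial K$ whose $d$-jet is that of $f$ plus $\lambda z^dw$ for some $\lambda$. This is a jet of $\Lambda^\bullet$, so $g$ maps into $\Lambda^\bullet$ by Lemma \ref{tangent}. But $g\neq f$ has the same $1$-jet as $f$, contrary to Lemma \ref{minimal}(2).

(2) Let $\sT\subset\sL$ be the closed set of lines with marked point $x$ whose derivative at the marked point lies in $T_{\Lambda,x}$. By Lemma \ref{tangent} the compact set $H$ is open in $\sT$. So $H$ has arbitrarily small compact neighbourhoods $K$ in $\sL$ with $K\cap\sT=H$. If $A_k$ met $\partial K$ for infinitely many $k$, we would find a limit point in $\partial K\cap\sT=\emptyset$. Since $A_k$ is connected and meets $K$, it is contained in $K$ for large $k$.

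(3) The derivatives $u_k=\bar f_k'(0)$ converge to a non-zero vector $u\in T_{\Lambda,x}$. Rescale $\xi_k$ so that the images $v_k\in T_{X,x_k}$ of $\xi_k(m_k)$ converge to a non-zero vector $v\in T_{\Lambda,x}$ which is not a negative real multiple of $u$. The derivative of the line $\Phi^k_\lambda f_k$ at its marked point is $u_k+\lambda v_k$. For large $k$ these vectors are non-zero for all $\lambda\geq0$, and their directions approach $T_{\Lambda,x}$ uniformly. By (2), the image in $\sL$ of the orbit of $f_k$ lies in any given compact neighbourhood $K$ of $H$ once $k$ is large.

Fix such a $k$. The lines in $K$ with marked point $x_k$ form a compact set of free, hence immersed, lines. A parametrisation $g\in\sM_1$ of such a line is determined continuously by $g(0)$ and $g'(0)$. For bounded $\lambda$ the vector $f_k'(0)+\lambda\xi_k(m_k)$ stays in a compact subset of $T_{M,m_k}\setminus\bC e$. Hence the orbit stays in a compact subset of $\sM_1$ for bounded $\lambda$, and it exists for all $\lambda\geq0$. Let $\gamma_k\in K$ be an accumulation point for $\lambda\to\infty$. It lies in $G_k$ and is tangent to $v_k$, so it is the integral curve of $\bar\xi_k$ by Lemma \ref{ham}(2).
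\end{proof}

\section{The case of a positive-dimensional rational quotient}
We keep the assumptions of Section \ref{flows}. All arguments apply to both cases (I) and (II). By a \emph{plane} we mean an immersion $j:\bP_n\to X^0$ into a fibre of $r$ with $j^*L\simeq\sO(1)$. The construction of planes follows the idea of \cite{Ara06} and \cite[Proposition 2.7]{ADK08}, with Proposition \ref{key} supplying the compactness which is assumed there.

\begin{lemma}\label{exist}
There exists a plane in $X$.
\end{lemma}
\begin{proof}
Take $\xi$ and $\gamma$ as in Lemma \ref{ham}(3). For $m$ near $\gamma(0)$ let $V_m\subset T_{M,m}$ be the set of derivatives $g'(0)$ of the lines $g$ near $\gamma$ with $g(0)=m$. By Lemma \ref{lines}(2) we may take $V_m$ to be a non-empty closed submanifold of a small ball centred at $\xi(m)$. Its tangent space at $g'(0)$ is $E_g^+(0)$, which contains both $g'(0)$ and $\xi(m)$. So $V_m$ is stable under the homotheties contracting the ball to its centre. Being closed and smooth, $V_m$ contains the centre and is open in a linear subspace $D_m$.

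We obtain a Lagrangian distribution $D$ near $\gamma(0)$ with $E_g^+(0)=D_{g(0)}$. After reparametrising, $E_g^+(z)=D_{g(z)}$ for all $g$ near $\gamma$ and all small $z$. In particular these lines are tangent to $D$. Since $\xi(m)\in V_m$, the integral curves of $\bar\xi$ near $\gamma$ are among them.

Fix a small $z\neq0$. The maps $h$ near $g$ with $h(z)=g(z)$ form a manifold, which $\ev_0$ maps onto an integral manifold of $D$ of dimension $n+1$. Thus $D$ is integrable. Its leaf through $\gamma(0)$ is swept out by an $(n-1)$-dimensional family of lines through a fixed point. By compactness of the components of the Douady space, this leaf is an open piece of $P^\bullet$ for a uniruled Legendrian subvariety $P$. The variety $P$ lies in the fibre through $\bar\gamma(0)$, so it is Moishezon and meets $X'$.

Choose $m$ on this leaf over a point $x\in P\cap X'$ which is as in Lemmata \ref{tangent} and \ref{minimal}. Apply Proposition \ref{key} with $\Lambda=P$, $x_k=x$ and $\xi_k=\xi$; here $d\geq1$ because $x\in X'$. It shows that the integral curve $\gamma_x$ of $\bar\xi$ through $x$ belongs to $H$.

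The lines in $X$ with marked point $x$ form a manifold of dimension $n-1$, which is immersed by the tangent direction at $x$. Let $H'$ be its connected component containing $\gamma_x$. The members near $\gamma_x$ lie in $P$ and have their directions in $D_m/\bC e$. By the identity theorem this holds for all members of $H'$. So $H'$ is closed in $H$ and is compact. It is therefore mapped isomorphically onto the space $\bP_{n-1}$ of directions in $D_m/\bC e$.

For $v\in D_m\setminus\bC e$ let $f_v\in\sM_1$ be the unique parametrised member of $H'$ with $f_v(0)=m$ and $f_v'(0)=v$. By uniqueness, the formula
\[
\iota(z_0e+z_1v)=f_v(z_0,z_1)
\]
defines a homogeneous map $\iota:D_m\setminus0\to M$ of degree one. It is continuous, and holomorphic outside $\bC e$, so it is holomorphic. Along $f_v$ its partial derivatives are sections of $\bar f_v^*E(-1)$. They are independent at $e$, where $d\iota$ is the inclusion of $D_m$, and hence everywhere by Lemma \ref{lines}(1). So $\iota$ induces a plane.
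\end{proof}

\begin{lemma}\label{disjoint}
Planes are embedded Legendrian submanifolds with trivial normal bundle. Two planes are either equal or disjoint.
\end{lemma}
\begin{proof}
A plane $j$ is Legendrian since $H^0(\bP_n,\Omega^1(1))=0$. It lifts to a homogeneous immersion $\iota:\bC^{n+1}\setminus0\to M$, whose differential embeds $\sO(1)^{n+1}$ as a Lagrangian subbundle of $j^*E$. The quotient is the normal bundle of $j$, which is therefore trivial. By Kodaira's theorem $j$ extends to a family of planes $\bP_n\times B\to X^0$ which is locally biholomorphic.

A Hamiltonian field $\xi$ lifts under $\iota$ to a non-zero constant vector field. So $\bar\xi$ has exactly one zero on $\bP_n$, and its integral curves are the lines through that zero. These lines are free, and their subbundle $E^+$ is the image of $d\iota$. Hence, at a point where $\bar\xi\neq0$, all planes have the same tangent space. By continuity, the families $\bP_n\times B\to X^0$ define a single regular foliation on the union of all planes. Each plane is an \'etale cover of a leaf. This cover is trivial, because every automorphism of $\bP_n$ has a fixed point.
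\end{proof}

Let $Y$ be the normalisation of the irreducible component of the cycle space through a plane. It is compact of dimension $n+1$. We write $(P_y)_{y\in Y}$ for the family of cycles and $Z\subset Y\times X$ for its graph, with projections
\[
Y\overset{q}{\longleftarrow} Z\overset{p}{\longrightarrow} X.
\]
The meromorphic map $Z\dashrightarrow\bP(q_*p^*L)$ is biholomorphic over a non-empty open subset of $Y$, hence over a Zariski open subset. The general $P_y$ lies in $X^0$ and is contracted by $r$. So $P_y$ is a plane for all $y$ in a dense Zariski open set $Y^0$, and $p$ is bimeromorphic by Lemma \ref{disjoint}.

\begin{proposition}\label{nonsplit}
Every cycle $P_y$ is irreducible and reduced, and $L$ is ample on it.
\end{proposition}
\begin{proof}
Choose a holomorphic map from a disc $\bD$ to $Y$ which sends $0$ to $y$ and $\bD\setminus0$ to $Y^0$. Write $P_s$, $s\in\bD$, for the corresponding cycles. We may assume that $P_s$ meets $X'$ for all but countably many $s$. Let $\sP\to\bD$ be the normalised graph of this family. The sections of $L$ make it bimeromorphic over $\bD$ to $\bP_n\times\bD$. By Hironaka's Chow lemma it is dominated near $0$ by a projective family, so the components of the central fibre $\sP_0$ are Moishezon.

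By flatness and semicontinuity,
\begin{equation}\label{sections}
h^0(\sP_0,L^k)\geq\binom{n+k}{n}\qquad\text{for all }k\geq0.
\end{equation}
The structure sheaf of $\sP_0$ has a finite filtration whose quotients are coherent sheaves on subvarieties. After twisting by $L^k$ such a sheaf has $o(k^n)$ sections, unless its support is a component on which $L$ is big. So $L$ is big on some component $\Lambda$ of $P_y$. As a component of a limit of planes, $\Lambda$ is Legendrian, and in case (II) it lies in a fibre of $r$. The lines in the planes over $Y^0$ form an irreducible family, with compact closure in the cycle space. Their limits cover $P_y$, so $\Lambda$ is uniruled.

Take $x\in\Lambda$ outside a suitable meagre set, and $\bar f$ and $H$ as in Lemma \ref{minimal}. Since $L$ is big on $\Lambda$, we have $\deg\bar f^*L\geq1$. At a point over $x$ the space $\sP$ is smooth, we have $s=w^a$ for a local coordinate $w$, and the map to $X$ is an immersion on $\{w=0\}$. So we can choose $s_k\to0$, $s_k\neq0$, and points $x_k\in P_{s_k}\cap X'$ with
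\[
x_k\to x,\qquad T_{P_{s_k},x_k}\to T_{\Lambda,x}.
\]
Take Hamiltonian fields $\xi_k$ defined along $P_{s_k}$. We may assume $\bar\xi_k(x_k)\neq0$. These vectors are tangent to $P_{s_k}$, so Proposition \ref{key} applies to a subsequence.

Let $A_k\simeq\bP_{n-1}$ be the set of lines in $P_{s_k}$ through $x_k$. It contains the integral curve $\gamma_k$. By parts (3) and (2) of Proposition \ref{key}, every sequence $l_k\in A_k$ tends to $H$. Since the lines of $A_k$ fill $P_{s_k}$, the lines of $H$ fill the support of $P_y$. Hence this support is $\Lambda$. The multiplicity is one, because $L^n\cdot P_y=1$.

It follows that $\sP_0$ is generically reduced and birational to $\Lambda$. As a Cartier divisor in a normal space it is reduced. So \eqref{sections} gives $h^0(\tilde\Lambda,L)\geq n+1$. A section of $L$ on $\tilde\Lambda$ with a double zero at $x$ vanishes on all lines of $H$, and hence identically. Thus $H^0(\tilde\Lambda,L)$ is isomorphic to the space of $1$-jets at $x$. In particular $|L|$ embeds a neighbourhood of $x$, and so it induces the complete system $|\sO(1)|$ on each line of $H$. We obtain a morphism $\tilde\Lambda\to\bP_n$ which maps each line of $H$ bijectively to a line through the image of $x$. Distinct curves have distinct germs at $x$, and therefore distinct images. So the morphism is injective, and $L$ is ample on $\Lambda$.
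\end{proof}

The first half of the last step is the argument of \cite[Section 4]{Liu26}.

\begin{proposition}\label{bundle}
The map $p$ is an isomorphism, $Y$ is smooth, and $X\simeq\bP(T_Y)$ as contact manifolds.
\end{proposition}
\begin{proof}
Any two points of $P_y$ lie on a limit of lines. This is a cycle of rational curves in $P_y$ of $L$-degree one, so by ampleness it is a line. If $p^{-1}(x)$ had positive dimension, the lines through $x$ would fill a subvariety of dimension greater than $n$, contrary to Lemma \ref{lines}. Thus $p$ is finite and bimeromorphic, hence an isomorphism. Put $\pi=q\circ p^{-1}:X\to Y$.

Let $x$ be a smooth point of $P_y$, and let $B$ be a small transversal submanifold of dimension $n+1$ through $x$. Since the cycle $P_y$ is reduced, $B$ meets each nearby cycle exactly once. As $Y$ is normal, $\pi|_B$ is biholomorphic near $x$. Hence $Y$ is smooth and $\pi$ is a submersion outside a set of codimension at least two.

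The fibres of $\pi$ are Legendrian. So $L^{-1}\to\Omega_X^1$ factors through $\pi^*\Omega^1_Y$ outside that set, and then everywhere by Hartogs' theorem. The map $L^{-1}\to\pi^*\Omega^1_Y$ has no zeros because $\theta$ has none. It defines a map $X\to\bP(T_Y)$ over $Y$ which pulls the standard contact form back to $\theta$. Such a map is \'etale. It is linear on a general fibre, so it is an isomorphism.
\end{proof}

The manifold $Y$ is an image of $X$, so it belongs to class $\sC$. Case (I) now gives the following statement, which contains Theorem A by Lemma \ref{cases}.

\begin{theorem}\label{main}
Let $X$ be a compact contact manifold in class $\sC$ with bounded Legendrian curves, for instance of dimension at most five. If $X$ is not rationally connected, then $X\simeq\bP(T_Y)$ as contact manifolds, with $Y$ a compact manifold in class $\sC$.
\end{theorem}

\section{The rationally connected case}
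A rationally connected manifold in class $\sC$ is Moishezon. Hence Proposition \ref{bundle} in case (II), together with Stein factorisation, gives a criterion.

\begin{theorem}\label{fibred}
Let $X$ be a rationally connected compact contact manifold in class $\sC$ with bounded Legendrian curves, for instance of dimension at most five. Then $X$ is a projectivised tangent bundle if and only if it has a surjective holomorphic map onto a positive-dimensional variety whose general fibre is uniruled.
\end{theorem}

Such a map need not exist. In the spirit of Hironaka's non-projective threefolds, we glue two modifications of which each is projective by itself. Consider the flag manifold
\[
X_0=\{(a,h)\in\bP_{n+1}\times\bP_{n+1}^*\mid a\in h\}
\]
with its contact form $\sum h_i\,da_i=-\sum a_i\,dh_i$. Both projections $\pi_1,\pi_2$ present this same contact manifold as the projectivised tangent bundle of a projective space.

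Choose non-empty finite sets $S_1\subset\bP_{n+1}$ and $S_2\subset\bP_{n+1}^*$ such that no point of $S_1$ lies on a hyperplane of $S_2$. Then $S_1$ and $S_2$ have open neighbourhoods $W_1$ and $W_2$ for which the sets $\pi_i^{-1}(W_i)=\bP(T_{W_i})$ are disjoint. Let $\hat W_i\to W_i$ be the blow-up of $S_i$. The contact manifolds $\bP(T_{\hat W_i})$ and $\bP(T_{W_i})$ agree over $W_i\setminus S_i$. Replacing $\bP(T_{W_i})$ by $\bP(T_{\hat W_i})$ for $i=1,2$, we obtain a compact contact manifold $X$. The next statement implies Theorem B.

\begin{theorem}\label{examples}
The contact manifold $X$ is a complete rational algebraic variety with $b_2(X)=2+|S_1|+|S_2|$. It is not a $\bP_n$-bundle and it is not K\"ahler.
\end{theorem}
\begin{proof}
Each of the two replacements alone gives a projective manifold. The manifold $X$ is glued from Zariski open subsets of these two along
\[
U=X_0\setminus\big(\pi_1^{-1}(S_1)\cup\pi_2^{-1}(S_2)\big).
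\]
So $X$ is a complete rational variety. The complement of $U$ in $X_0$ has codimension $n+1\geq2$. Its complement in $X$ consists of pairwise disjoint prime divisors, one for each point of $S_1$ or $S_2$. Hence the Picard group of $X$ has rank $2+|S_1|+|S_2|$, and this equals $b_2(X)$ since $X$ is rational.

Let $D_i$ be the divisor over one point of $S_i$. It is a $\bP_n$-bundle over an exceptional divisor $\bP_n\subset\hat W_i$, and its normal bundle is the pull-back of $\sO(-1)$. Let $l_i$ be the class of a line in a fibre of this bundle. It is also the class of a line in a general fibre of $\pi_i$, and such a line lies in $U$. Thus $D_i\cdot l_j=0$ and $L\cdot l_j=1$ for all $i,j$. Intersecting with the closure of the preimage under $\pi_1$ of a hyperplane shows that $l_1$ and $l_2$ are not proportional.

Suppose that $X\to Y$ is a $\bP_n$-bundle, and let $l$ be the class of a line in a fibre. Put $a_i=D_i\cdot l\geq0$. If $a_1=0$, then $D_1$ contains a line of class $l$. The normal bundle of $D_1$ has degree zero on it, so it is contracted by $D_1\to\bP_n$. Hence $l$ is proportional to $l_1$. Then $a_2=0$, and in the same way $l$ is proportional to $l_2$, a contradiction. By symmetry, both $a_1$ and $a_2$ are positive.

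If $n\geq2$, the divisors $D_1$ and $D_2$ must then meet in every fibre, but they are disjoint. If $n=1$, the class $a_2D_1-a_1D_2$ is pulled back from the surface $Y$. Its square
\[
(a_2D_1-a_1D_2)^2=-a_2^2\,l_1-a_1^2\,l_2
\]
is therefore a multiple of $l$, and it is non-zero since it has negative $L$-degree. Intersecting with $D_1$ gives $a_1=0$, again a contradiction. So $X$ is not a $\bP_n$-bundle.

Finally, if $X$ were K\"ahler, it would be projective. Since $b_2(X)\geq2$, it would then be a projectivised tangent bundle by \cite[Theorem 1.1]{KPSW00} and \cite{Dem02}.
\end{proof}

\begin{remark}
Both $\pi_i$ induce almost holomorphic fibrations of $X$ with general fibre $\bP_n$. So in Theorem \ref{fibred} the word ``holomorphic'' cannot be replaced by ``almost holomorphic'', even for threefolds.
\end{remark}

\end{document}
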